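\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title{Volume-law entanglement in the quantum SK model\\ at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gibbs state of the Sherrington--Kirkpatrick (SK) model in a transverse field has extensive distillable entanglement at every fixed temperature, however high, and that it stays at a positive trace distance from all separable states. Thus the sudden death of thermal entanglement, known for local Hamiltonians of bounded degree or bounded local strength, fails for all-to-all disordered spin systems. This answers a question of Putterman, Zlokapa and Cotler in the negative. The entanglement is extracted from the spins that feel an unusually large local field. The proof uses the log-concavity of the couplings given the imaginary time trajectory of the spins.
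\end{abstract}

\section{Main theorem and proof}

Let $X_j,Y_j,Z_j$ be the Pauli matrices of $N$ qubits. Let $g$ be a symmetric $N\times N$ matrix with zero diagonal and independent standard Gaussian entries above it, and set $J=g/\sqrt N$. The quantum SK model with transverse field $\Gamma$ and inverse temperature $\beta$ is the state
\begin{equation}\label{e:model}
\rho=\frac{e^{-\beta H}}{\Xi},\qquad \Xi=\tr e^{-\beta H},\qquad
H=-\sum_{j<l}J_{jl}Z_jZ_l-\Gamma\sum_jX_j .
\end{equation}
We write $\mathbb P$ and $\E$ for probability and expectation over $g$.

A \emph{cut} is a deterministic set $A\subset[N]$ with $1\le|A|\le N/2$. Alice holds the qubits in $A$ and Bob holds the others. They may use local operations and classical communication (LOCC). A state is \emph{separable} across the cut if it is a mixture of states $\sigma_A\otimes\sigma_{A^c}$. The \emph{fidelity} of a pair of qubits, one on each side, is the expectation of the projection onto the Bell state $(|00\rangle+|11\rangle)/\sqrt2$. A pair produced by LOCC from a separable state has fidelity at most $1/2$.

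\begin{theorem}\label{thm}
For all $\beta,\Gamma\in(0,\infty)$ there is $c>0$ such that the following holds for all large $N$. For every cut $A$ there is an LOCC protocol, depending on $g$, that turns one copy of $\rho$ into a deterministic number, at least $c|A|$, of pairs of qubits whose average fidelity $\bar f$ satisfies
\begin{equation}
\E\bar f\ge\tfrac12+c .
\end{equation}
Moreover, $\mathbb P(\bar f\ge\frac12+c)\to1$ along every sequence of cuts with $|A|\to\infty$.
\end{theorem}

Bakshi, Liu, Moitra and Tang \cite{BLMT} proved that Gibbs states of local Hamiltonians of bounded degree are mixtures of product states above a temperature that does not depend on $N$; see \cite{Kiani} for a sharp threshold. Putterman, Zlokapa and Cotler \cite{PZC} extended this \emph{sudden death of entanglement} to long-range Pauli Hamiltonians in which the couplings at each site are bounded in $\ell^1$. They also constructed Hamiltonians outside this class that remain entangled. In \cite[Section~1.4]{PZC} they point to disordered models whose energy is extensive but whose couplings are bounded only in $\ell^2$, and ask whether all-to-all Pauli models have a sudden death at constant temperature. The model \eqref{e:model} is the standard example. Their theorem shows that it is separable for $\beta\le c/\sqrt N$. Theorem~\ref{thm} shows that it is not separable, even approximately, at any fixed $\beta>0$.

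In fact the entanglement has the largest possible order. Let $E_D(A)\le|A|$ be the distillable entanglement of $\rho$ across the cut, that is, the optimal rate at which LOCC produces Bell states from many copies of $\rho$. It is a lower bound for the entanglement of formation, the relative entropy of entanglement and the logarithmic negativity \cite{HHHH}.

\begin{corollary}\label{cor}
For all $\beta,\Gamma\in(0,\infty)$ there is $c>0$ such that the bounds
\begin{equation}
E_D(A)\ge c|A|,\qquad \min_{\sigma\ \mathrm{separable}}\|\rho-\sigma\|_1\ge c
\end{equation}
hold in expectation for all large $N$ and all cuts, and with probability tending to $1$ if $|A|\to\infty$.
\end{corollary}

\begin{proof}
Run on a separable state, the protocol gives average fidelity at most $1/2$. Since it contracts the trace norm, the second bound follows. For the first, let $c$ be as in the theorem. The fraction of pairs with fidelity at least $\frac12+\frac c2$ is at least $2\bar f-1-c$. For every $f>1/2$ there is a positive rate at which Bell states can be distilled from copies of any two-qubit state of fidelity at least $f$ \cite{BBPSSW,BDSW}. Run the protocol on many copies of $\rho$ and distil each of these pairs separately. Each output converges to a pure state, so the joint output converges to their tensor product.
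\end{proof}

We know of no earlier proof that \eqref{e:model} is entangled at a fixed high temperature. Numerical work on a transverse field spin glass \cite{IQP} detects no single-spin negativity above a threshold temperature, and raises the possibility of a separable quantum spin glass phase. Corollary~\ref{cor} excludes such a phase in \eqref{e:model}. For a related spin glass, Mourrat \cite{Mourrat} proved that states of nearly extremal energy have extensive entanglement depth. For fermions, \cite{RCTJ} shows that the SYK model can fail to be a mixture of Gaussian states at high temperature. Entanglement also survives at high temperature if the state is restricted to a symmetry sector \cite{NLS}.

The mechanism behind the theorem is the following. A spin whose local field takes a large value $h+y$ is very nearly in a pure state that depends on $y$. The field is an observable of the other spins, and it has a conjugate momentum whose fluctuations stay bounded as $h\to\infty$. The spin then tracks $y$ more precisely than the uncertainty principle would allow in a separable state. The origins of the tools and the limits of the argument are discussed in Section~\ref{sec:rem}.

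\begin{proof}[Proof of Theorem~\ref{thm}]
There are three parameters. We choose first $M$, depending only on $\beta$, then a small $\lambda\in(0,1]$, and then a large $h\ge3$. Set
\[
\delta=h^{-2},\qquad t_0=h^{-9/10}<\beta/4 .
\]
Constants $c,C$ depend only on $\beta$ and $\Gamma$. Constants $C_p$ may also depend on $p$, and $C_h$ on all the parameters. We write $o(1)$ for a quantity that tends to $0$ in $L^1(\mathbb P)$ as $N\to\infty$ with the parameters fixed, uniformly in the cut. Recall that all moments of the operator norm $\|J\|$ are bounded in $N$ and that $\mathbb P(\|J\|\le3)\to1$.

\medskip\noindent\emph{Step 1: the protocol.}
Choose $S\subset A$ with $|S|=\min(|A|,\lfloor\delta N\rfloor)$ and $T\subset A^c$ with $|T|=\lfloor\delta N\rfloor$. Then $|S|\ge\delta|A|$ for large $N$. Let $R=[N]\setminus(S\cup T)$, $n=|R|$ and $Q=R\setminus A$. For a set $U$ let $m_U=|U|^{-1}\sum_{j\in U}X_j$, and let $m=m_R$. For $k\in S$ define
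\begin{equation}
\begin{gathered}
B_k=\frac1{\sqrt n}\sum_{j\in R}g_{kj}Z_j,\qquad P_k=\frac1{\sqrt n}\sum_{j\in Q}g_{kj}Y_j,\\
y_k=B_k-h,\qquad x_k=y_k+M,\qquad \chi_k=e^{-(B_k-2h)^2/4}.
\end{gathered}
\end{equation}
For each $k\in S$ Bob prepares an ancilla. Its Hilbert space is $L^2$ of a centred Gaussian variable $\theta_k$ of variance $1/2$, and its state is the constant function $1$. The bounded functionals $L_0\psi=\E_\theta\psi$ and $L_1\psi=\E_\theta[(h+M-2\ii\theta)\psi]$ satisfy
\[
L_t\,e^{\ii\theta(B_k-2h)}=x_k^t\chi_k\qquad(t=0,1).
\]
On the spin $k$, with $\up,\dn$ the eigenvectors of $Z_k$ with eigenvalues $1,-1$, define the functionals
\[
a_0=\langle\up|,\qquad a_1=(h+M+\Gamma m_T)\langle\up|-\frac{2h^2}\Gamma\langle\dn| .
\]
The protocol has three rounds.
\begin{itemize}
\item[(a)] Alice measures $Z_j$ for $j\in A\setminus S$ and sends the results. Using them, Bob applies the unitary $\exp(\ii\sum_{k\in S}\theta_k(B_k-2h))$.
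\item[(b)] Bob measures $Y_j$ for $j\in Q$ and $X_j$ for $j\in T$. He sends the values of $m_T$ and of all $P_k$.
\item[(c)] For each $k\in S$, Alice attempts to apply $K^{-1}(|0\rangle a_0+e^{-\ii\lambda P_k}|1\rangle a_1)$ to spin $k$, and Bob attempts to apply $K^{-1}(|0\rangle L_0+|1\rangle L_1)$ to ancilla $k$. The constant $K=C_h$ makes both maps contractions, so each is a Kraus operator of a local measurement. If either attempt fails, they replace the $k$th pair by $|00\rangle$.
\end{itemize}

Fix $k\in S$ and drop it from $B,P,x,y,\chi$. Regard $\Omega=\rho^{1/2}$ as a unit vector for the Hilbert--Schmidt inner product, on which operators act from the left. For a matrix $\psi$, write $\psi_\up$ and $\psi_\dn$ for the blocks of rows in which spin $k$ is $\up$ and $\dn$. Let
\[
D=\exp\Bigl(\ii\sum_{l\in S\setminus\{k\}}\theta_l(B_l-2h)\Bigr),\qquad \eta_{st}=D\,x^t\chi\,a_s\Omega .
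\]
Inner products include the average over the $\theta_l$. Sum over the outcomes in (a) and (b). The successful branch of (c) then contributes
$K^{-4}\ip{e^{-\ii\lambda s'P}\eta_{s't'},e^{-\ii\lambda sP}\eta_{st}}$
to the entry $\tau_{st,s't'}$ of the state of the $k$th pair. Since $\tr\tau=1$, its fidelity is $\frac12-\frac12(\tau_{01,01}+\tau_{10,10})+\Re\tau_{11,00}$, that is,
\begin{equation}\label{e:fid}
f_k=\frac12-\frac{w_k}{2K^4},\qquad
w_k=\|\eta_{01}\|^2+\|\eta_{10}\|^2-2\Re\ip{\eta_{00},e^{-\ii\lambda P}\eta_{11}} .
\end{equation}
Put $\xi=\eta_{00}=D\chi\Omega_\up$ and
\begin{equation}\label{e:Delta}
\Delta=a_1\Omega-x\Omega_\up=(h-y+\Gamma m_T)\Omega_\up-\frac{2h^2}\Gamma\Omega_\dn .
\end{equation}
Then $\eta_{10}-\eta_{01}=D\chi\Delta$, $\eta_{11}=x^2\xi+Dx\chi\Delta$ and $\ip{\eta_{00},\eta_{11}}=\ip{\eta_{01},\eta_{10}}$. Hence
\begin{equation}\label{e:w}
w_k\le\|\chi\Delta\|^2+4\|\xi\|\,\|x\chi\Delta\|+W,\qquad W=-2\Re\ip{\xi,(e^{-\ii\lambda P}-1)x^2\xi}.
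\end{equation}
We shall show that the terms with $\Delta$ are negligible for large $h$, while $W$ is negative on average for small $\lambda$.

\medskip\noindent\emph{Step 2: paths.}
Give a piecewise constant path $\omega:[0,t]\to\{\pm1\}^N$ the weight $\exp(\sum_{j<l}J_{jl}\int_0^t\omega_j\omega_l)$, times a factor $\Gamma\,ds$ for each jump of a single spin. By the Dyson expansion, $\langle z|e^{-tH}|z'\rangle$ is the total weight of the paths from $z$ to $z'$. Let $\mu$ be the resulting probability measure on periodic paths on $[0,\beta]$. We write $\EE=\E\mu$ for the joint expectation over $(g,\omega)$.

For a real functional $F$ of the path on $[0,\beta/2]$, let $\Omega[F](z,z')$ be $\Xi^{-1/2}$ times the weighted integral of $F$ over the paths from $z$ to $z'$. Thus $\Omega[1]=\Omega$. Functions of $B$ are also regarded as path functionals, with $\omega_j(0)$ in place of $Z_j$. Gluing two half paths gives $\ip{\Omega[F],\Omega[F']}=\mu[F(\omega)F'(\omega(\beta-\cdot))]$. Therefore
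\begin{equation}\label{e:OS}
\ip{\Omega,\Omega[F]}=\mu[F],\qquad \|\Omega[F]\|^2\le\mu[F^2].
\end{equation}
As the weights are positive, we also have
\begin{equation}\label{e:dOmega}
|\partial\Omega/\partial g_{jl}|\le\beta N^{-1/2}\,\Omega\quad\text{entrywise.}
\end{equation}
Counting a jump of spin $j$ at time $s$ inserts $\Gamma X_j\,ds$ into the propagator. So the $p$-point correlation functions of the jumps under $\mu$ have the form
\begin{equation}\label{e:jumps}
\Gamma^p\tr(\rho^{s_0}X_{j_1}\rho^{s_1}\cdots X_{j_p}\rho^{s_p})\le\Gamma^p,\qquad s_0+\dots+s_p=1,
\end{equation}
where the $\beta s_i$ are the time gaps and the bound is H\"older's inequality for Schatten norms.

\medskip\noindent\emph{Step 3: the transverse components.}
Let $E_a$ be the eigenvalues of $H$ and $p_a$ those of $\rho$, and let $E_{ab}=E_a-E_b$. For Hermitian $O$ set
\[
\cD(O)=\tr\rho[O,[H,O]]=\sum_{a,b}|O_{ab}|^2(p_a+p_b)\,E_{ab}\tanh(\beta E_{ab}/2).
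\]
If $v\in\mathbb R^N$ with $|v|\le1$, and $O$ is $v\cdot X=\sum_jv_jX_j$, $v\cdot Y$ or $v\cdot Z$, then
\begin{equation}\label{e:dc}
\cD(O)\le C(1+\|J\|)\sqrt N .
\end{equation}
Indeed, the transverse field contributes at most $4\Gamma$ to the norm of the double commutator. In the contribution of the interaction, the terms in $v_j^2$ have total norm at most $4\max_j\sum_l|J_{jl}|\le4\sqrt N\|J\|$. The terms in $v_jv_l$, $j\ne l$, form a quadratic form in commuting Pauli matrices, of norm at most $4\|J\|$. Now $\ii[H,v\cdot Z]=-2\Gamma v\cdot Y$ and $E^2\le C(1+E^2)E\tanh(\beta E/2)$. Consequently
\begin{equation}\label{e:Y}
\|(v\cdot Y)\Omega\|^2\le C\bigl(\cD(v\cdot Z)+\cD(v\cdot Y)\bigr)\le C(1+\|J\|)\sqrt N .
\end{equation}

By \eqref{e:dc}, $\cD(m)=o(1)$. The function $\gamma(t)=\tr(\rho^{1-t/\beta}m\rho^{t/\beta}m)$ is convex and symmetric about $\beta/2$, and $\gamma'(0)=-\cD(m)/2$. So $\gamma(t)=\gamma(0)+o(1)$ uniformly on $[0,\beta]$. Let $\cN_t$ be the number of jumps of the spins in $R$ up to time $t$, and set $\bar m_t=\cN_t/(\Gamma nt)$ and $\bar m=\bar m_{\beta/2}$. By \eqref{e:jumps}, $\mu[\bar m_s\bar m_t]=\gamma(0)+o(1)$ for fixed $s,t\in(0,\beta]$. Also $\|m\Omega\|^2=\gamma(0)$, and $\ip{m\Omega,\Omega[\bar m]}$ is an average of $\gamma$. With \eqref{e:OS} this gives
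\begin{equation}\label{e:mbar}
\mu[(\bar m_t-\bar m)^2]=o(1),\qquad \|m\Omega-\Omega[\bar m]\|^2=o(1).
\end{equation}
In the state $\E\rho$ the $X_j$ are exchangeable signs, so $\E\|(m_U-m_{[N]})\Omega\|^2\le1/|U|$. Hence
\begin{equation}\label{e:exch}
\|(m_T-m)\Omega\|^2=o(1),\qquad\|(m_Q-m)\Omega\|^2=o(1).
\end{equation}

Let $q(t)$ be the fraction of $j\in R$ with $\omega_j(t)\ne\omega_j(0)$. We claim that there is $c_0=c_0(\beta,\Gamma)>0$ such that the event
\begin{equation}\label{e:good}
\cG=\Bigl\{c_0\le\bar m\le2,\quad\sup_{t\le2t_0}|q(t)-\Gamma\bar mt|\le Ct_0^2\Bigr\},
\end{equation}
which depends only on $\omega$, has joint probability tending to $1$.

Let $\nu_j$ be the number of jumps of spin $j$ in $[0,2t_0]$, and $\Pi=n^{-1}\sum_{j\in R}\nu_j(\nu_j-1)$. Then $|q(t)-\cN_t/n|\le\Pi$ for $t\le2t_0$. The moments of $\Pi$ and $\bar m$ are nonnegative combinations of joint factorial moments of jump counts. By \eqref{e:jumps} they are at most those for independent Poisson processes of rate $\Gamma$. Thus $\limsup\EE\Pi^p\le(2\Gamma t_0)^{2p}$ and $\limsup\EE\bar m^p\le1$ for every integer $p\geq 1$. By Markov's inequality with large $p$, we have $\Pi\le8\Gamma^2t_0^2$ and $\bar m\le2$ with probability tending to $1$. The bound on $q$ follows from \eqref{e:mbar} on a grid of mesh $t_0^2$ and the monotonicity of $\cN_t$.

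For the lower bound on $\bar m$, let $\mu_s$ and $\Xi_s$ correspond to the transverse field $s\Gamma$ on $R$, with $s\in[\frac12,1]$. Let $I_j=\int_0^\beta|(J\omega)_j|$, so that $\sum_jI_j\le\beta N\|J\|$. Given the other spins, the constant paths of a spin $j\in R$ have total weight at most $2e^{I_j}$, and its paths with two jumps have total weight at least $(s\Gamma\beta)^2e^{-I_j}$. If $\|J\|\le3$, Jensen's inequality therefore gives
\[
s\,\partial_s\log\Xi_s=\mu_s[\cN_\beta]\ge c\sum_{j\in R}\mu_s[e^{-2I_j}]\ge c'n .
\]
So $\mu[2^{-\cN_\beta}]=\Xi_{1/2}/\Xi_1\le e^{-c'n/2}$, and $\cN_\beta\ge c'n/2$ with probability tending to $1$. Together with \eqref{e:mbar} this proves the claim.

\medskip\noindent\emph{Step 4: the couplings given the path.}
Given $\omega$, the vector $(g_{jl})_{j<l}$ has density proportional to
\begin{equation}\label{e:post}
\exp\Bigl(-\frac12\sum_{j<l}g_{jl}^2-V_\omega(g)\Bigr),\qquad
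V_\omega(g)=\log\Xi-\sum_{j<l}J_{jl}\int_0^\beta\omega_j\omega_l .
\end{equation}
Since $\Xi$ is an integral of exponentials of linear functions of $g$, the potential $V_\omega$ is convex. By the Brascamp--Lieb inequality \cite{BL}, or the Bakry--\'Emery criterion \cite{BE},
\begin{equation}\label{e:PI}
\operatorname{var}(G\mid\omega)\le\EE\bigl[\,|\nabla_gG|^2\bigm|\omega\bigr].
\end{equation}
Moreover $|\partial V_\omega/\partial g_{jl}|\le2\beta/\sqrt N$, so $V_\omega$ is $2\beta$-Lipschitz in the row $\bg=(g_{kj})_{j\ne k}$. For a unit vector $v=v(\omega)$, integration by parts in the direction $v$ gives
\[
\EE[(\bg\cdot v)^{2p}\mid\omega]\le(2p-1)\,\EE[(\bg\cdot v)^{2p-2}\mid\omega]+2\beta\,\EE[|\bg\cdot v|^{2p-1}\mid\omega].
\]
We have $B=\bg\cdot v_0$ with the unit vector $v_0=n^{-1/2}\omega(0)1_R$. Hence, using Jensen's inequality for the second bound,
\begin{equation}\label{e:window}
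\EE[|\bg\cdot v|^p\mid\omega]\le C_p,\qquad \EE[\chi^2\mid\omega]\ge e^{-Ch^2}.
\end{equation}

Let $\EE^\chi$ be the expectation for \eqref{e:post} reweighted by $\chi^2$, and let $\|\cdot\|_p$ be its $L^p$ norm. The reweighting replaces the factor $e^{-B^2/2}$ by a multiple of $e^{-y^2}$. So the same integration by parts gives $\|y\|_p\le C_p$, and $\|\bg\cdot v\|_p\le C_p|v|$ for $v\perp v_0$, with constants depending only on $p$ and $\beta$. We now fix $M$ so large that
\begin{equation}\label{e:M}
\EE^\chi x\ge1\quad\text{for all $\omega$ and $h$.}
\end{equation}

Let $b(t)=(J\omega(t))_k$ be the field on spin $k$. Projecting on $v_0$, we can write $b(t)=\alpha(t)B+\bg\cdot v(t)$, where
\[
\alpha(t)=\sqrt{n/N}\,(1-2q(t)),\qquad v(t)\perp v_0,\qquad|v(t)|^2\le1-\alpha(t)^2 .
\]
Let $\omega\in\cG$ and $t\le2t_0$. Since $1-n/N\le2\delta\le2t_0^2$, we have $\alpha(t)=1-2\Gamma\bar mt+O(t_0^2)$. Thus
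\begin{equation}\label{e:drift}
\|b(t)-h-y+2\Gamma\bar m\,ht\|_p\le C_p(ht_0^2+\sqrt{t_0})\le C_ph^{-9/20}.
\end{equation}
Define the path functionals
\[
\varepsilon=\int_0^{2t_0}|b(t)-h|\,dt,\qquad
\ell=2h\int_0^{t_0}e^{-2ht}(b(t)-h)\,dt,\qquad
F=|\ell-y+\Gamma\bar m|+\frac1h+h^3\varepsilon^4 .
\]
None of them involves the path of spin $k$. By \eqref{e:drift} and Minkowski's inequality, $\|\varepsilon\|_p\le C_ph^{-4/5}$ and $\|\ell-y+\Gamma\bar m\|_p\le C_ph^{-9/20}$. Therefore
\begin{equation}\label{e:F}
\|F\|_p\le C_ph^{-1/5}\quad\text{for $\omega\in\cG$.}
\end{equation}

\medskip\noindent\emph{Step 5: a spin in a large field.}
Fix the paths of all spins other than $k$ on $[0,\beta/2]$, and fix $\omega_k(\beta/2)$. Let $u_\up(t)$ and $u_\dn(t)$ be the total weights, in the field $b$, of the paths of spin $k$ on $[t,\beta/2]$ that start from $\up$ and $\dn$. We claim that
\begin{equation}\label{e:spin}
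\Bigl|(h-y+\Gamma\bar m)\,u_\up(0)-\frac{2h^2}\Gamma u_\dn(0)\Bigr|\le CF\,\bigl(u_\up(0)+u_\dn(0)\bigr).
\end{equation}
If $\varepsilon>1$ this is immediate from $|\ell|\le2h\varepsilon$ and the term $h^3\varepsilon^4$ in $F$. So let $\varepsilon\le1$. Since $-\dot u=(bZ+\Gamma X)u$, the ratio $r=u_\dn/u_\up$ satisfies $\dot r=2br-\Gamma(1-r^2)$, and
\begin{equation}\label{e:ric}
r(0)=e^{-2\int_0^{t_0}b}\,r(t_0)+\Gamma\int_0^{t_0}e^{-2\int_0^tb}\,(1-r(t)^2)\,dt .
\end{equation}
With $\hat h=(h^2+\Gamma^2)^{1/2}$ we have $e^{s(hZ+\Gamma X)}=\cosh(\hat hs)+\hat h^{-1}\sinh(\hat hs)(hZ+\Gamma X)$. For $s\ge t_0$ and large $h$, the $\dn$ entry of each column of this matrix is at most $\Gamma/h$ times its $\up$ entry. Replacing $b$ by $h$ on $[t,2t_0]$ changes each path weight by a factor in $[e^{-1},e]$. Hence $0\le r(t)\le e^2\Gamma/h$ for $t\le t_0$. Insert this bound and the expansion
\[
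e^{-2\int_0^tb}=e^{-2ht}\Bigl(1-2\int_0^t(b-h)+O(\varepsilon^2)\Bigr)
\]
into \eqref{e:ric}, and exchange the order of integration. The result is
\[
\frac{2h^2}\Gamma\,r(0)=h-\ell+O(h^{-1}+h\varepsilon^2).
\]
This implies \eqref{e:spin}, because $2h\varepsilon^2\le h^{-1}+h^3\varepsilon^4$.

By \eqref{e:mbar} and \eqref{e:exch}, replacing $m_T\Omega$ by $\Omega[\bar m]$ in \eqref{e:Delta} changes $\Delta$ by a vector of squared norm $o(1)$. Integrating \eqref{e:spin} over the other paths shows that the resulting matrix is bounded entrywise by $C(\Omega[F]_\up+\Omega[F]_\dn)$. Since $\chi$ and $x\chi$ are bounded and diagonal, \eqref{e:OS} gives
\begin{equation}\label{e:small}
\|\chi\Delta\|^2+\|x\chi\Delta\|^2\le C\mu[(1+y^2)\chi^2F^2]+o(1).
\end{equation}
Set $\Lambda=\mu[(1+y^6)\chi^2]^{1/2}$. Solving \eqref{e:Delta} for $\Omega_\dn$, we also get
\begin{equation}\label{e:down}
\|\chi\Omega_\dn\|\le Ch^{-1}(\Lambda+\|\chi\Delta\|).
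\end{equation}

\medskip\noindent\emph{Step 6: the momentum stays bounded.}
Let $\zeta$ be $\xi$ or $x^2\xi$. Let $\Psi(g)\ge0$ be bounded by $C_h$ and $C_h$-Lipschitz in the row $\bg$. We claim that
\begin{equation}\label{e:P}
\E[\Psi\|P\zeta\|^2]\le C_*\,\E[\Psi\Lambda^2]+o(1),
\end{equation}
where $C_*$ depends only on $\beta$ and $\Gamma$.

Write $\zeta=D\varphi(B)\Omega_\up$. Then $\varphi$ and $\varphi'$ are bounded, and $|\varphi'-\frac h2\varphi|\le C(1+|y|^3)\chi$. The unitary $D$ does not depend on $\bg$. So \eqref{e:dOmega} gives, for $j\in Q$,
\[
\frac{\partial\zeta}{\partial g_{kj}}=\frac1{\sqrt n}\Bigl(\frac h2Z_j\zeta+\zeta_j\Bigr),\qquad\|\zeta_j\|+\|\zeta\|\le C\Lambda .
\]
Apply Gaussian integration by parts to $\|P\zeta\|^2=n^{-1/2}\sum_{j\in Q}g_{kj}\Re\ip{Y_j\zeta,P\zeta}$. Using $Y_jZ_j=\ii X_j$, and writing $m'=n^{-1}\sum_{j\in Q}X_j$ and $\nabla\Psi=(\partial\Psi/\partial g_{kj})_{j\in Q}$, we obtain
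\begin{align}\label{e:ibp}
\E[\Psi\|P\zeta\|^2]={}&\E\Bigl[\Psi\Bigl(\frac{|Q|}n\|\zeta\|^2+\frac2n\sum_{j\in Q}\Re\ip{Y_j\zeta_j,P\zeta}+h\Re\ip{\ii m'\zeta,P\zeta}\Bigr)\Bigr]\notag\\
&+\frac1{\sqrt n}\,\E\Re\ip{(\nabla\Psi\cdot Y)\zeta,P\zeta}.
\end{align}
The first two terms in the bracket add up to at most $C\Lambda^2+\frac12\|P\zeta\|^2$. The third is $o(1)$, because
\[
|\Re\ip{\ii m'\zeta,P\zeta}|=\tfrac12|\ip{\zeta,[m',P]\zeta}|\le n^{-3/2}\sum_j|g_{kj}|\,\|\zeta\|^2 .
\]
Taking $\Psi=1$ shows that $\E\|P\zeta\|^2$ is bounded in $N$. For \eqref{e:P} it is then enough to prove
\begin{equation}\label{e:Yzeta}
\sup_{v\in\mathbb R^Q,\ |v|\le1}\|(v\cdot Y)\zeta\|\le C_h(1+\|J\|)N^{1/4},
\end{equation}
since this makes the last term in \eqref{e:ibp} tend to $0$. With $\phi_j=n^{-1/2}\sum_{l\in S\setminus\{k\}}\theta_lg_{lj}$ we have
\begin{equation}\label{e:rot}
D^*Y_jD=\cos(2\phi_j)Y_j-\sin(2\phi_j)X_j,\qquad D^*X_jD=\cos(2\phi_j)X_j+\sin(2\phi_j)Y_j .
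\end{equation}
The cosine terms in \eqref{e:Yzeta} are controlled by \eqref{e:Y}, which is uniform in $v$, and by
\begin{equation}\label{e:comm}
\|[Y_j,\varphi(B)]\|,\ \|[X_j,\varphi(B)]\|\le2\sup|\varphi'|\,|g_{kj}|/\sqrt n .
\end{equation}
For the sine terms, work in a joint eigenbasis of the $X_j$. For fixed signs $X_j$, the function $\theta\mapsto\sum_jv_jX_j\sin(2\phi_j)$ is odd and $C\|J\|$-Lipschitz. Its second moment is at most $C\|J\|^2$ by the Gaussian Poincar\'e inequality. This proves \eqref{e:Yzeta}, and hence \eqref{e:P}.

\medskip\noindent\emph{Step 7: the gain of order $\lambda$.}
We have $[-\ii P,x]=2\kappa$ with $\kappa=n^{-1}\sum_{j\in Q}g_{kj}^2X_j$. Hence
\[
\Re\ip{\xi,-\ii Px^2\xi}=\tfrac12\ip{\xi,[-\ii P,x^2]\xi}=2\Re\ip{x\xi,\kappa\xi}.
\]
Since $|e^{-\ii s}-1+\ii s|\le s^2/2$, the spectral theorem gives
\begin{equation}\label{e:taylor}
W\le-4\lambda\Re\ip{x\xi,\kappa\xi}+\lambda^2\|P\xi\|\,\|Px^2\xi\| .
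\end{equation}

We next replace $\kappa$ by a multiple of $m$. Let $\Sigma=(g_{lj}^2-1)_{l\in T,\,j\in Q}$. Its entries are independent and centred, so $\E\|\Sigma\|^4\le\E\tr(\Sigma\Sigma^{*})^2\le CN^3$. The law of the model is invariant under exchanging $k$ with any $l\in T$. Therefore
\[
\E\|(\kappa-m')\Omega\|^2=\frac1{n^2|T|}\,\E\sum_{l\in T}\Bigl\|\sum_{j\in Q}\Sigma_{lj}X_j\Omega\Bigr\|^2\le\frac{N\,\E\|\Sigma\|^2}{n^2|T|}\to0 .
\]
By \eqref{e:rot}, averaging over $\theta$ turns $D^*X_jD$ into $X_j$ times $\exp(-n^{-1}\sum_{l\in S\setminus\{k\}}g_{lj}^2)$. This factor is within $CN^{-1/2}$ of $e^{-|S|/n}$ in $L^2(\mathbb P)$. By \eqref{e:comm}, $\|[\kappa,\chi]\|$ and $\|[m,\chi]\|$ are $o(1)$. Together with \eqref{e:exch}, these facts give
\begin{equation}\label{e:kappa}
\Re\ip{x\xi,\kappa\xi}=\kappa_0\Theta+o(1),\qquad
\Theta=\Re\ip{x\chi\Omega_\up,m\chi\Omega_\up},\qquad
\kappa_0=e^{-|S|/n}\frac{|Q|}n .
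\end{equation}
Here $\kappa_0\in[\frac14,1]$, because $\delta\le\frac19$ and $|A|\le N/2$.

Let $\Psi$ be the positive part of $W+4\lambda\kappa_0\Theta-C_*\lambda^2\Lambda^2$. It is bounded by $C_h$. It is also $C_h$-Lipschitz in $\bg$. Indeed, in a unit direction, the derivative of $\Omega$ has norm at most $\beta$ by \eqref{e:dOmega}, while the derivatives of $B$ and $P$ have operator norm at most $1$ and commute with $B$ and $P$ respectively. So \eqref{e:taylor}, \eqref{e:kappa} and \eqref{e:P} give
\[
\E\Psi^2\le\lambda^2\,\E\Bigl[\Psi\Bigl(\tfrac12\|P\xi\|^2+\tfrac12\|Px^2\xi\|^2-C_*\Lambda^2\Bigr)\Bigr]+o(1)\le o(1).
\]
In other words,
\begin{equation}\label{e:W}
W\le-4\lambda\kappa_0\Theta+C_*\lambda^2\Lambda^2+o(1).
\end{equation}
Finally, $\Re\ip{x\chi\Omega,m\chi\Omega}=\mu[x\chi^2\bar m]+o(1)$ by \eqref{e:OS}, \eqref{e:mbar} and \eqref{e:comm}. Removing the $\dn$ block with \eqref{e:down}, we get
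\begin{equation}\label{e:Theta}
\Theta\ge\mu[x\chi^2\bar m]-Ch^{-1}(\Lambda^2+\|\chi\Delta\|^2)-o(1).
\end{equation}

\medskip\noindent\emph{Step 8: conclusion.}
Combine \eqref{e:w}, \eqref{e:small}, \eqref{e:W} and \eqref{e:Theta}, using $2\|\xi\|\|x\chi\Delta\|\le\lambda^2\Lambda^2+\lambda^{-2}\|x\chi\Delta\|^2$. This gives $w_k\le\mu[G_k]+o(1)$, uniformly in $k\in S$, where
\[
G_k=\chi^2\Bigl(-4\lambda\kappa_0\,\bar m\,x+C(1+y^6)\bigl(\lambda^2+h^{-1}+\lambda^{-2}F^2\bigr)\Bigr).
\]
For $\omega\in\cG$, the bounds \eqref{e:M} and \eqref{e:F} show that
\[
\EE[G_k\mid\omega]\le\EE[\chi^2\mid\omega]\,\Bigl(-c_0\lambda+C\bigl(\lambda^2+h^{-1}+\lambda^{-2}h^{-2/5}\bigr)\Bigr).
\]
Choose $\lambda$ small and then $h$ large, so that the last bracket is at most $-c_0\lambda/2$. By \eqref{e:window} there is then $c_1=c_1(\beta,\Gamma)>0$ such that $\EE[G_k\mid\omega]\le-c_1$ on $\cG$.

Given $\omega$, the function $G_k$ depends only on the $k$th row of $g$, through the $C_h$-Lipschitz functions $y$, $\ell$ and $\varepsilon$. Their conditional moments are bounded by \eqref{e:window}, so
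\[
\EE[G_k^2+|\nabla_gG_k|^2\mid\omega]\le C_h(1+\bar m^4)\quad\text{for all $\omega$.}
\]
Each coupling belongs to two rows. Hence \eqref{e:PI} shows that $\bar G=|S|^{-1}\sum_{k\in S}G_k$ has $\operatorname{var}(\bar G\mid\omega)\le C_h/|S|$ on $\cG$. Also $\EE[|\bar G|1_{\cG^c}]\to0$ by the Cauchy--Schwarz inequality. For $\bar w=|S|^{-1}\sum_{k\in S}w_k$ we conclude that
\[
\E\bar w\le-c_1+o(1),\qquad
\E(\bar w+c_1)_+\le\EE(\bar G+c_1)_++o(1)\le C_h|S|^{-1/2}+o(1).
\]
By \eqref{e:fid}, $\bar f=\frac12-\bar w/(2K^4)$. Since $|S|\ge\delta|A|$, both assertions follow.
\end{proof}

\section{Remarks and open problems}\label{sec:rem}

(i) The assumptions $\beta>0$ and $\Gamma>0$ are necessary, since otherwise $\rho$ is diagonal. No information on the phase diagram is used. In particular the theorem holds in the paramagnetic phase, in the spin glass phase established in \cite{LMRW}, and at any transition between them.

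\smallskip\noindent
(ii) The constant $c$ that we obtain is very small. The protocol succeeds only on spins whose local field is close to $h$, and $h$ must be large. Such fields do not occur in small systems, so there is no conflict with the numerical findings in \cite{IQP}. We do not determine how fast the entanglement per spin vanishes as $\beta\to0$.

\smallskip\noindent
(iii) Kuwahara and Hatano \cite{KH} observed that strong external fields can entangle two weakly coupled qubits at high temperature. In \eqref{e:model} no strong field is applied. The fluctuations of the other spins supply one, of any fixed size, at a positive fraction of the sites; see \eqref{e:window}. This cannot happen when the couplings are bounded in $\ell^1$.

\smallskip\noindent
(iv) The path representation is standard; see \cite{Crawford,LMRW} for the present model. Local filters as in round (c) are a classical tool in distillation \cite{HHH}. The double commutator estimates in Step~3 are in the spirit of \cite{DLS}. The device of applying Bakry--\'Emery theory to a Gaussian variable coupled to the spins, in place of the spins themselves, appears in \cite{BB}. There the variable is an auxiliary field, whose marginal law is log-concave at high temperature. In \eqref{e:post} it is the disorder, whose conditional law is log-concave at every temperature.

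\smallskip\noindent
(v) The proof relies on the positivity of the path weights. It does not cover spin glasses with a sign problem, such as the Heisenberg spin glass or sums of random Pauli strings. We expect that these are also entangled at every temperature. It also remains open where, between $N^{-1/2}$ and $o(1)$, the inverse temperature at which \eqref{e:model} ceases to be separable lies.

\end{document}
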